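\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\wt}{\widetilde}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Erdos}{Erd\H{o}s}
\newcommand{\Folner}{F\o{}lner}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\title[Product sets via the Bohr compactification]
{Finding product sets in amenable groups via the Bohr compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
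In \cite{CM}, Charamaras and Mountakis showed that every set $A$ of positive
left upper Banach density in a square absolutely continuous group contains
$\{tb_ib_j: i<j\}$ for some group element $t$ and some infinite sequence
$(b_n)$ in $A$. We give a short proof of this theorem from textbook facts
about Hilbert spaces and compact groups. The sequence is chosen greedily,
using one explicit finitely additive measure, and no dynamical system or
ergodic theorem is needed. The proof requires only that, in the Bohr
compactification, the square roots of a null set form a null set. We show
that this condition is also necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{KMRR1}, Kra, Moreira, Richter and Robertson settled the $B+B+t$
conjecture of \Erdos{}: a set $A\subset\N$ of positive upper Banach density
has an infinite subset whose sums of two distinct elements all lie in one
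translate of $A$. Charamaras and Mountakis \cite{CM} carried the theorem and
its ergodic-theoretic proof over to a large class of amenable groups. The aim
of this paper is to prove their theorem, in its full generality, by a much
shorter argument.

In what follows, $G$ is a countably infinite amenable group and all functions
are real-valued. A sequence $\Phi=(\Phi_N)_{N\in\N}$ of non-empty finite
subsets of $G$ is a \emph{left \Folner{} sequence} if
$|g\Phi_N\triangle\Phi_N|/|\Phi_N|\to0$ for each $g\in G$. A set $A\subset G$
has \emph{positive left upper Banach density} if
\[
\overline d_\Phi(A):=\limsup_{N\to\infty}\frac{|A\cap\Phi_N|}{|\Phi_N|}>0
\]
for some such $\Phi$. For a sequence $B=(b_n)_{n\in\N}$ in $G$, put
$B\triangleleft B:=\{b_ib_j:i<j\}$.

\begin{defn}[\cite{CM}]\label{def:sac}
The group $G$ is \emph{square absolutely continuous} if it has left \Folner{}
sequences $\Phi$ and $\Psi$ with the following property. To each $\epsilon>0$
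there corresponds a $\delta>0$ such that every $u:G\to[0,1]$ obeys
\[
\limsup_{N\to\infty}\frac1{|\Phi_N|}\sum_{g\in\Phi_N}u(g)<\delta
\quad\Longrightarrow\quad
\limsup_{N\to\infty}\frac1{|\Psi_N|}\sum_{g\in\Psi_N}u(g^2)<\epsilon.
\]
\end{defn}

\subsection{Main results}

The theorem to be proved is the main theorem of \cite{CM}.

\begin{theorem}[Charamaras--Mountakis]\label{thm:main}
Suppose that $G$ is square absolutely continuous and that $A\subset G$ has
positive left upper Banach density. Then there are $t\in G$ and a sequence
$B=(b_n)_{n\in\N}$ of distinct elements of $A$ with
\[
B\triangleleft B\subset t^{-1}A.
\]
\end{theorem}

Let $K$ be the Bohr compactification of $G$ and $\lambda$ its Haar
probability measure (see Section~\ref{sec:prelim}). Square absolute
continuity is used only to obtain the following property of measurable sets
$E\subset K$:
\begin{equation}\tag{S}\label{S}
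\lambda(E)=0\quad\Longrightarrow\quad\lambda(\{k\in K:k^2\in E\})=0.
\end{equation}
Thus the statement we actually prove is the next one.

\begin{theorem}\label{thm:bohr}
Suppose that $G$ satisfies \eqref{S}, and let $A\subset G$ have $m(A)>0$ for
some left-invariant mean $m$. Then there are $t\in G$ and a sequence
$B=(b_n)_{n\in\N}$ of distinct elements of $A$ with
$B\triangleleft B\subset t^{-1}A$.
\end{theorem}

Condition \eqref{S} can be checked without constructing \Folner{} sequences,
which also shortens the route to the main applications in \cite{CM}. For an
abelian group $Q$, let $Q^2$ denote its subgroup of squares.

\begin{corollary}\label{cor:nil}
Let $A\subset G$ have positive left upper Banach density.
\begin{itemize}
\item[(i)] If $G$ has a finite central series each of whose factors $Q$
satisfies $[Q:Q^2]<\infty$, then the conclusion of Theorem~\ref{thm:main}
holds. This covers finitely generated nilpotent groups, and abelian groups
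with $[G:G^2]<\infty$.
\item[(ii)] If $G$ has a finite-index subgroup as in \textup{(i)}, then the
same holds with the terms of $B$ lying in $g^{-1}A$, for some $g\in G$,
instead of $A$. This covers finitely generated virtually nilpotent groups.
\end{itemize}
\end{corollary}

\subsection{A converse and related results}

Among countably infinite amenable groups, \eqref{S} characterizes those for
which the conclusion of Theorem~\ref{thm:main} always holds.

\begin{theorem}\label{thm:converse}
Suppose that $G$ does not satisfy \eqref{S}, and let $\Phi$ be a left
\Folner{} sequence. Then there is a set $A\subset G$ with
$\overline d_\Phi(A)>0$ such that $B\triangleleft B\not\subset t^{-1}A$ for
every $t\in G$ and every sequence $B$ of distinct elements of $A$.
\end{theorem}

For abelian groups with $[G:G^2]=\infty$, stronger counterexamples are due to
Ackelsberg \cite{Ack}.

Several later papers revisit the method of \cite{KMRR1,CM}. Sums of more than
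two elements are treated in \cite{KMRR2} for the integers and in \cite{AJS}
for abelian groups, by means of higher-order structure theory. Li and Su
\cite{LS} shorten, in their setting, the step concerning generic points.
Martin-Pizarro and Palac\'in \cite{MP} approach the $B+B+t$ theorem through
model theory. (We were able to consult \cite{LS,MP} only in part.) Closest in
aim is the short proof in \cite{KMRR3}. It concerns the weaker $B+C$ theorem
in $\N$, and it starts from a topological model with continuous
eigenfunctions and from the splitting into compact and weak mixing functions.
We know of no proof of Theorem~\ref{thm:main} itself other than the original.

\subsection{Proof ideas}

We choose the $b_n$ one at a time and keep a set $P$ of remaining candidates,
initially $P=A$. Choosing $b\in P$ replaces $P$ by $P\cap b^{-1}t^{-1}A$. It
is therefore enough to find a notion of largeness that some choice of $b$
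always preserves.

Once an extreme invariant mean is fixed, each $P\subset G$ has a density
$\wt{\1_P}:K\to[0,1]$. We call $P$ large if
\[
\nu(P):=\int_K\wt{\1_P}(l)\,\wt{\1_A}(\tau l^2)\dd\lambda(l)>0,
\]
where $\tau$ is the image of $t$ in $K$. The mean over $b\in P$ of
$\nu(P\cap b^{-1}t^{-1}A)$ can be computed exactly. It is the integral of a
non-negative function on $K$ whose value at the identity is at least
$\nu(P)^2$. Condition \eqref{S} makes that function continuous, so its
integral is positive.

The proof in \cite{CM} uses the correspondence principle, Lindenstrauss's
pointwise ergodic theorem, the Jacobs--de Leeuw--Glicksberg decomposition and
Mackey's description of the Kronecker factor. It then constructs an extension
with a continuous factor map and a continuous ergodic decomposition, and
proves two almost-everywhere theorems about supports and generic points. None
of this is needed here, for two reasons. First, $G$ maps directly to $K$,
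which is a group and already carries all almost periodic functions, so no
factor map has to be built. Second, we only keep a number positive, and never
have to locate a limit point with special properties.

Several ingredients come from earlier work. Iterating a positivity statement
is the idea behind the progressive measures of \cite{KMRR2}, and it is used in
\cite{HKR,KMRR3}. Invariant means and the Bohr compactification are applied to
product sets in \cite{BF,BG,GLL}. In particular, Lemma~\ref{lem:extreme} is
known (cf.\ \cite[Lemma 2.1]{GLL}), and Proposition~\ref{prop:count} is a
form of the transfer to $K$ found in those papers. Its first step adapts the
classical compact-operator proof of the Koopman--von Neumann theorem.
Lemma~\ref{lem:squares} is the argument of \cite[Lemma 4.2]{CM}, applied to
$K$. Deducing positivity from continuity at the identity is familiar from the
ergodic proof of Roth's theorem \cite{Fur}. Our contribution is the measure
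$\nu$ on $G$, and the observation that with it these ingredients suffice. All
of them are proved below.

\section{Preliminaries}\label{sec:prelim}

For a function $f$ on a group and an element $g$ of that group, we write
$f_g(x):=f(gx)$.

\medskip\noindent
\textbf{Invariant means:}
An \emph{invariant mean} is a positive linear functional $m$ on
$\ell^\infty(G)$ with $m(1)=1$ and $m(f_g)=m(f)$ for all $f$ and $g$. We write
$m(A)$ for $m(\1_A)$, and $\E_xf(x)$ for $m(f)$. The order of iterated means
matters and will never be changed. As $G$ is infinite, finitely supported
functions have mean zero.

Every weak$^*$ cluster point of the averages along a left \Folner{} sequence
is an invariant mean. So a set $A$ of positive left upper Banach density has
$m(A)>0$ for some invariant mean $m$. The invariant means form a weak$^*$
compact convex set. By the Krein--Milman theorem, if one of them gives $A$
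positive mass, then so does an extreme one.

\begin{lemma}\label{lem:extreme}
If $m$ is an extreme invariant mean and $\psi,f\in\ell^\infty(G)$, then
\[
\E_b\E_x\,\psi(x)f(bx)=m(\psi)\,m(f).
\]
\end{lemma}

\begin{proof}
By linearity we may assume that $\frac13\le\psi\le\frac23$. Call the left-hand
side $L_\psi(f)$. The functional $L_\psi$ is positive and
$L_\psi(1)=m(\psi)$. It is invariant, since replacing $f$ by $f_g$ amounts to
replacing $b$ by $gb$. Also $L_\psi+L_{1-\psi}=m$, because $\E_xf(bx)=m(f)$
for each $b$. Hence $m$ is a proper convex combination of the invariant means
$L_\psi/m(\psi)$ and $L_{1-\psi}/m(1-\psi)$, and so it equals both.
\end{proof}

\noindent
\textbf{The Bohr compactification:}
A function $f\in\ell^\infty(G)$ is \emph{almost periodic} if $\{f_g:g\in G\}$
is relatively compact in the supremum norm. We use the following classical
fact \cite[\S\S16.1--16.2]{Dix}. There are a compact Hausdorff group $K$ and a
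homomorphism $\iota:G\to K$ with dense image such that the almost periodic
functions are exactly the functions $u\circ\iota$ with $u\in C(K)$.

Since $K$ need not be metrizable, we give it the Baire $\sigma$-algebra, which
is generated by $C(K)$. Multiplication is then measurable for the product
$\sigma$-algebra, and $C(K)$ is dense in $L^1$ and $L^2$ of every finite
measure. The Haar probability measure $\lambda$ is two-sided invariant and has
full support, and $h\mapsto f_h$ is continuous from $K$ to $L^1(\lambda)$ for
each $f\in L^1(\lambda)$. We abbreviate $\dd\lambda(k)$ to $\dd k$. Let
$\sigma$ be the image of $\lambda$ under $k\mapsto k^2$, so that \eqref{S}
says $\sigma\ll\lambda$.

For any invariant mean $m$, the functional $u\mapsto m(u\circ\iota)$ on $C(K)$
is invariant under left translation by $\iota(G)$, and hence by all of $K$. It
is therefore integration against $\lambda$. Applying this also to the cluster
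points of the averages along a left \Folner{} sequence $\Phi$, we get
\begin{equation}\label{eq:equi}
m(u\circ\iota)=\int u\dd\lambda
=\lim_{N\to\infty}\frac1{|\Phi_N|}\sum_{g\in\Phi_N}u(\iota(g))
\qquad(u\in C(K)).
\end{equation}

\noindent
\textbf{Projection to the Bohr compactification:}
Fix an invariant mean $m$. Let $\Hilb$ be the Hilbert space obtained from
$\ell^\infty(G)$ and the form $\langle f,f'\rangle=m(ff')$ by factoring out
null vectors and completing. Each translation $f\mapsto f_g$ extends to a
unitary operator $v\mapsto v_g$ on $\Hilb$. By \eqref{eq:equi}, the map
$u\mapsto u\circ\iota$ extends to an isometry from $L^2(K)$ into $\Hilb$, and
we regard $L^2(K)$ as a closed subspace of $\Hilb$.

The orthogonal projection $\wt f\in L^2(K)$ of $f\in\ell^\infty(G)$ is
characterized by
\[
\int\wt f\,u\dd\lambda=m\big(f\cdot(u\circ\iota)\big)\qquad(u\in C(K)).
\]
It follows at once that $0\le f\le1$ implies $0\le\wt f\le1$ almost
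everywhere, and that for $u\in C(K)$ and $g\in G$,
\begin{equation}\label{eq:rules}
\int\wt f\dd\lambda=m(f),\qquad
\big(f\cdot(u\circ\iota)\big)^{\sim}=\wt f\,u,\qquad
(f_g)^{\sim}=(\wt f\,)_{\iota(g)}.
\end{equation}

\section{Reduction of Theorem~\ref{thm:main} to a recurrence statement}

\subsection{Squares in the Bohr compactification}

Positive left upper Banach density gives positive mass under some invariant
mean. Hence Theorem~\ref{thm:main} follows from Theorem~\ref{thm:bohr} and the
next lemma.

\begin{lemma}\label{lem:squares}
Every square absolutely continuous group satisfies \eqref{S}.
\end{lemma}

\begin{proof}
Let $\lambda(E)=0$ and $\epsilon>0$, and take $\Phi,\Psi,\delta$ as in
Definition~\ref{def:sac}. Choose a continuous $u:K\to[0,1]$ with
$\int|u-\1_E|\dd(\lambda+\sigma)<\min\{\delta,\epsilon\}$. By
\eqref{eq:equi}, the averages of $u(\iota(g))$ along $\Phi$ tend to
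$\int u\dd\lambda<\delta$, and those of $u(\iota(g^2))=u(\iota(g)^2)$ along
$\Psi$ tend to $\int u\dd\sigma$. Thus $\int u\dd\sigma<\epsilon$, and so
$\sigma(E)<2\epsilon$. As $\epsilon$ was arbitrary, $\sigma(E)=0$.
\end{proof}

\subsection{The greedy construction}

In turn, Theorem~\ref{thm:bohr} reduces to the following statement, which is
proved in Section~\ref{sec:measure}.

\begin{theorem}\label{thm:rec}
Let $G$ and $A$ be as in Theorem~\ref{thm:bohr}. There are $t\in G$ and a
finitely additive measure $\nu$ on the subsets of $G$ such that $\nu(A)>0$
and, whenever $\nu(P)>0$,
\[
\nu(P\cap b^{-1}t^{-1}A)>0\quad\text{for infinitely many }b\in P.
\]
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{thm:rec} implies Theorem~\ref{thm:bohr}]
Put $P_0=A$. Given $P_{n-1}$ with $\nu(P_{n-1})>0$, choose
$b_n\in P_{n-1}\setminus\{b_1,\dots,b_{n-1}\}$ such that
$P_n:=P_{n-1}\cap b_n^{-1}t^{-1}A$ has $\nu(P_n)>0$. The $b_n$ are distinct
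elements of $A$. For $i<j$ we have $b_j\in P_i\subset b_i^{-1}t^{-1}A$, that
is, $b_ib_j\in t^{-1}A$.
\end{proof}

\section{A measure on the group and the proof of Theorem~\ref{thm:rec}}
\label{sec:measure}

\subsection{A counting formula}

For an extreme mean, the triples $(b,x,bx)$ can be counted in $K$.

\begin{proposition}\label{prop:count}
If $m$ is an extreme invariant mean and $\phi,\psi,f\in\ell^\infty(G)$, then
\[
\E_b\E_x\,\phi(b)\psi(x)f(bx)
=\iint\wt\phi(k)\,\wt\psi(l)\,\wt f(kl)\dd k\dd l.
\]
\end{proposition}

\begin{proof}
Put $c(b):=\E_x\psi(x)f(bx)$, so that the left-hand side is
$\langle\phi,c\rangle$. We show that $c$, as a vector of $\Hilb$, lies in
$L^2(K)$, and that $\wt c(k)=\int\wt\psi(l)\wt f(kl)\dd l$. The first fact
gives $\langle\phi,c\rangle=\langle\wt\phi,\wt c\,\rangle$, and the second
then gives the formula.

\smallskip
\textbf{Step 1.} Define a bounded linear map $T:\Hilb\to\ell^\infty(G)$ by
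\[
(Tv)(b):=\langle\psi,v_b\rangle=\langle\psi_{b^{-1}},v\rangle.
\]
Then $c=Tf$. Moreover $T(v_g)=(Tv)_g$, because $(v_g)_b=v_{gb}$. We also view
$T$ as an operator on $\Hilb$, with adjoint $T^*$. For orthonormal
$e_1,\dots,e_n\in\Hilb$, Bessel's inequality gives
\[
\sum_{i=1}^n\|Te_i\|_\Hilb^2
=\E_b\sum_{i=1}^n\langle\psi_{b^{-1}},e_i\rangle^2\le\|\psi\|_\Hilb^2.
\]
So $T$ is a Hilbert--Schmidt operator, and $T^*$ is compact. Since the
translations form a group of unitary operators, $T^*$ commutes with them too.

Let $v\in\Hilb$. The translates $(T^*v)_g=T^*(v_g)$ form a relatively compact
subset of $\Hilb$. Their images under $T:\Hilb\to\ell^\infty(G)$, which are
the translates of $TT^*v$, therefore form a relatively compact subset of
$\ell^\infty(G)$. Thus $TT^*v$ is almost periodic, and it lies in $L^2(K)$.
If $v\perp L^2(K)$, it follows that
$\|T^*v\|_\Hilb^2=\langle TT^*v,v\rangle=0$, and so
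$\langle c,v\rangle=\langle f,T^*v\rangle=0$. This proves that $c\in L^2(K)$.

\smallskip
\textbf{Step 2.} For every $F\in C(K\times K)$ we have
\[
\E_b\E_x\,\psi(x)f(bx)F\big(\iota(bx),\iota(x)\big)
=\iint\wt\psi(l)\wt f(k)F(k,l)\dd k\dd l.
\]
Indeed, when $F(k,l)=u(k)u'(l)$ this is Lemma~\ref{lem:extreme} for the
functions $\psi\cdot(u'\circ\iota)$ and $f\cdot(u\circ\iota)$. Both sides are
bounded linear functionals of $F$, so the general case follows from the
Stone--Weierstrass theorem. Now take $F(k,l)=u(kl^{-1})$ with $u\in C(K)$, and
replace $k$ by $kl$ in the integral. The result is
\[
m\big(c\cdot(u\circ\iota)\big)=\int u(k)\int\wt\psi(l)\wt f(kl)\dd l\dd k,
\]
which identifies $\wt c$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:rec}}

Fix an extreme invariant mean $m$ with $m(A)>0$, and let $a:K\to[0,1]$ be a
measurable representative of $\wt{\1_A}$.

\smallskip
\textbf{Step 1: continuity.}
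By \eqref{S}, $\sigma$ has a density $\rho\in L^1(\lambda)$. For $h,h'\in K$
and $M>0$,
\begin{align*}
\int|a(hl^2)-a(h'l^2)|\dd l
&=\int|a_h-a_{h'}|\,\rho\dd\lambda\\
&\le M\|a_h-a_{h'}\|_{L^1(\lambda)}+\int_{\{\rho>M\}}\rho\dd\lambda.
\end{align*}
Letting $h'\to h$ and then $M\to\infty$, we see that
\begin{equation}\label{eq:cont}
h\longmapsto\big(l\mapsto a(hl^2)\big)
\quad\text{is continuous from $K$ to $L^1(\lambda)$.}
\end{equation}
This is the only use of \eqref{S}.

\smallskip
\textbf{Step 2: the choice of $t$ and $\nu$.}
The function $h\mapsto\int a(l)a(hl^2)\dd l$ is continuous by
\eqref{eq:cont}, and by Fubini's theorem its integral is $m(A)^2>0$. As
$\iota(G)$ is dense, the function is positive at $\tau=\iota(t)$ for some
$t\in G$. Define
\[
w(l):=a(\tau l^2),\qquad
\nu(P):=\langle\1_P,w\rangle=\int\wt{\1_P}\,w\dd\lambda\quad(P\subset G).
\]
Then $\nu$ is non-negative and finitely additive, and $\nu(A)>0$.

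\smallskip
\textbf{Step 3: recurrence.}
Let $\nu(P)>0$ and put $p=\wt{\1_P}$. For $u\in C(K)$, apply
Proposition~\ref{prop:count} with $\phi=\1_P$, $\psi=\1_P\cdot(u\circ\iota)$
and $f=(\1_A)_t$. In view of \eqref{eq:rules}, this gives
\[
\E_b\,\1_P(b)\,\langle\1_{P\cap b^{-1}t^{-1}A},u\rangle
=\iint p(k)\,p(l)\,a(\tau kl)\,u(l)\dd k\dd l.
\]
Both sides are defined and linear for $u\in L^2(K)$, with absolute value at
most $\|u\|_{L^2(K)}$. By density, the identity holds for $u=w$. Substituting
$k=hl$, we obtain
\begin{equation}\label{eq:key}
\E_b\,\1_P(b)\,\nu(P\cap b^{-1}t^{-1}A)=\int J(h)\dd h,
\end{equation}
where
\[
J(h):=\int p(hl)\,a(\tau hl^2)\;p(l)\,a(\tau l^2)\dd l.
\]
The four factors take values in $[0,1]$. The first two depend continuously on
$h$ in $L^1(\lambda)$, by continuity of translation and by \eqref{eq:cont}.
Hence $J$ is continuous and non-negative. At the identity $e$ of $K$,
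\[
J(e)=\int(pw)^2\dd\lambda\ge\nu(P)^2>0.
\]
So the two sides of \eqref{eq:key} are positive. Since finitely supported
functions have mean zero, $\nu(P\cap b^{-1}t^{-1}A)>0$ for infinitely many
$b\in P$. This proves Theorem~\ref{thm:rec}, and with it
Theorems~\ref{thm:bohr} and~\ref{thm:main}.\qed

\section{Proof of Corollary~\ref{cor:nil}}

The following lemma verifies \eqref{S}. Integrals over compact groups are
taken with respect to Haar probability measure.

\begin{lemma}\label{lem:central}
Let $\Gamma=\Gamma_0\supset\dots\supset\Gamma_n=\{e\}$ be a central series of
a group $\Gamma$, and suppose that the squares have finite index $r_i$ in
$\Gamma_{i-1}/\Gamma_i$ for each $i$. Let $\alpha$ be a homomorphism with
dense image from $\Gamma$ to a compact Hausdorff group $L$. Then every
non-negative $u\in C(L)$ satisfies
\[
\int_Lu(k^2)\dd k\le r_1\cdots r_n\int_Lu(k)\dd k.
\]
\end{lemma}

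\begin{proof}
We use induction on $n$. If $n=0$, then $L$ is trivial. Otherwise, the closure
$Z$ of $\alpha(\Gamma_{n-1})$ is central in $L$. The subgroup $Z^2$ is closed,
and at most $r_n$ of its cosets cover $\alpha(\Gamma_{n-1})$, so
$[Z:Z^2]\le r_n$. Squaring carries the Haar measure of $Z$ to that of $Z^2$,
which is at most $r_n$ times the Haar measure of $Z$. With
$\bar u(kZ):=\int_Zu(kz)\dd z$, we get
\[
\int_Lu(k^2)\dd k=\int_L\int_Zu(k^2z^2)\dd z\dd k
\le r_n\int_{L/Z}\bar u(y^2)\dd y.
\]
Now apply the inductive hypothesis to the induced map
$\Gamma/\Gamma_{n-1}\to L/Z$, and note that $\bar u$ and $u$ have the same
integral.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
Fix an invariant mean $m$ with $m(A)>0$.

(i) By Lemma~\ref{lem:central} with $L=K$, the measure $\sigma$ is bounded by
a multiple of $\lambda$. So \eqref{S} holds and Theorem~\ref{thm:bohr}
applies.

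(ii) Let $H$ be the finite-index subgroup. It is infinite and, as in (i),
satisfies \eqref{S}. Some $g\in G$ has $m(g^{-1}A\cap H)=m(A\cap gH)>0$, and
the normalized restriction of $m$ to $H$ is an invariant mean on $H$.
Theorem~\ref{thm:bohr} gives $t_0\in H$ and a sequence $B$ of distinct
elements of $g^{-1}A\cap H$ with $B\triangleleft B\subset t_0^{-1}g^{-1}A$.
Take $t=gt_0$.
\end{proof}

\section{Counterexamples when condition (S) fails}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Take $E\subset K$ with $\lambda(E)=0<\sigma(E)$. As $G$ is countable, the set
\[
\{k\in K:k^2\in E\}\setminus\bigcup_{t\in G}\iota(t)E
\]
has positive Haar measure. By regularity of Baire measures, it contains a set
$C=\{u=0\}$ with $\lambda(C)>0$, where $u\in C(K)$ is non-negative. By
construction,
\begin{equation}\label{eq:avoid}
\iota(t)k^2\notin C\qquad\text{for all }k\in C\text{ and }t\in G.
\end{equation}

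Applying \eqref{eq:equi} to the functions $\max\{0,1-nu\}$, we find
$N_1<N_2<\cdots$ such that $A_n:=\{g\in\Phi_{N_n}:u(\iota(g))<1/n\}$ has at
least $\frac12\lambda(C)|\Phi_{N_n}|$ elements. Then $A:=\bigcup_nA_n$
satisfies $\overline d_\Phi(A)>0$. Each $A_n$ is finite, so $u\circ\iota$
tends to $0$ along every sequence of distinct elements of $A$.

Suppose that $b_1,b_2,\ldots\in A$ are distinct and that $tb_ib_j\in A$
whenever $i<j$. Let $k\in K$ be a cluster point of $(\iota(b_n))$. Since
$u(\iota(b_n))\to0$, we have $k\in C$. For fixed $i$, we also have
$u(\iota(tb_ib_j))\to0$ as $j\to\infty$, so $u(\iota(t)\iota(b_i)k)=0$. This
holds for every $i$, and hence $u(\iota(t)k^2)=0$, contradicting
\eqref{eq:avoid}.
\end{proof}

\end{document}
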